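\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newtheorem*{Thm*}{Theorem}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\minconv}{\mathbf{minconv}}
\DeclareMathOperator{\maxconv}{\mathbf{maxconv}}
\DeclareMathOperator{\conv}{\mathbf{conv}}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\sort}{sort}
\DeclareMathOperator{\Inv}{Inv}
\newcommand{\cO}{\mathcal O}

\title{Non-elliptic Webs and Least-Area Fillings in the Affine Building}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Akhmejanov's description of the $\mathfrak{sl}_3$ web basis by convex sets. His theorem says that the min-convex and max-convex hulls of a generic polygon in the affine building intersect in a CAT(0) diskoid, and that the components of the Satake fiber give in this way the duals of all non-elliptic webs. We fill the polygon with a diskoid of least area. Genericity is used through a single inequality, the Monge inequality, which forces the filling to preserve distances. An argument in the link of one vertex then identifies the filling with the intersection of the hulls.
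\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\vec\lambda=(\lambda^1,\ldots,\lambda^n)$ be a sequence of fundamental weights of $SL_3$, and let $\Inv(\vec\lambda)$ be the space of invariants in $V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^n}$. This space has a diagrammatic basis, given by Kuperberg's non-elliptic webs \cite{Kup}. It also has a geometric basis, indexed by the components of the variety $\Poly(\vec\lambda)$ of based polygons with side lengths $\vec\lambda$ in the affine building $\Delta$ of $PGL_3(\mathbb C((t)))$.

Fontaine, Kamnitzer and Kuperberg \cite[Thm.~1.4]{FKK} matched the two index sets. The planar dual of a non-elliptic web is a CAT(0) triangulated diskoid, and the boundaries of its isometric embeddings in $\Delta$ are dense in one component of $\Poly(\vec\lambda)$. Akhmejanov \cite{Akh20} then showed how to recover the diskoid from the polygon. The vertices of $\Delta$ are classes of lattices, so a polygon $P$ has a closure $\minconv(P)$ under intersections of lattices and a closure $\maxconv(P)$ under sums. These hulls go back to Faltings \cite{Fal}; see also \cite{JSY}. Write $\conv(P)$ for their intersection, and also for the subcomplex of $\Delta$ that it induces. Our aim is a short proof of Akhmejanov's result, which appears below as Theorem~\ref{thm:main}.

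\begin{Thm*}
If $P\in\Poly(\vec\lambda)$ is generic, then $\conv(P)$ is a CAT(0) triangulated diskoid with boundary $P$. Taking one generic polygon from each component of $\Poly(\vec\lambda)$ and dualizing these diskoids gives each non-elliptic web of type $\vec\lambda$ exactly once.
\end{Thm*}

As in \cite{Akh20}, a polygon is generic when the distances between its vertices form a cylindrical growth diagram. The proof given there shrinks $P$ by three kinds of local move. For each move it checks, by cases, that the new distances again form a growth diagram and that the hull changes correctly. We are not aware of a later proof.

The proof here does not modify $P$. By van Kampen's lemma, any polygon bounds a diskoid $D\to\Delta$ of least area, and $D$ is automatically CAT(0). We measure distance in both $D$ and $\Delta$ by charging $1$ for following an oriented edge and $2$ for opposing it. Fix a side of $P$, and record the difference between the distances from its two ends to a vertex that travels once around $P$. This difference takes two values and drops exactly once. In $D$ the reason is planarity, and in $\Delta$ it is the local rule for growth diagrams. The strip of triangles that starts at the chosen side shows that the two drops occur at the same place. So $D$ and $\Delta$ give the same distances between boundary vertices, and the rest follows by extending shortest paths to the boundary.

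Besides standard facts about $\Delta$ and van Kampen's lemma, we quote three results, all of which are also inputs to \cite{Akh20}. They are Kuperberg's basis theorem, the count of the components of $\Poly(\vec\lambda)$, and the theorem that underlies the definition of a generic polygon. We use no result proved in \cite{Akh20}, and we do not use the embedding theorem of \cite{FKK}.

Several of the ideas have earlier sources. Proposition~\ref{prop:hull} is due to Akhmejanov \cite[\S3.3]{Akh20}; only its proof is new. The connection between non-elliptic webs and least area is pointed out in \cite{FKK}, and extension of geodesics is a familiar tool for CAT(0) diskoids. The asymmetric distance is used by Shen, Sun and Weng \cite{SSW} and by Early and Lam \cite{EL}, who relate the theorem above to the positive tropical Grassmannian. The Monge inequality is a standard property of boundary distances in planar directed graphs, and Chen and Tan \cite{CT} showed that it characterizes them. Our strips are dual to the trips of a web, whose relation to promotion is developed in \cite{GPPSS}. Haslegrave \cite{Has} proved a related rigidity theorem, that a CAT(0) triangulated disk is determined by its undirected boundary distances.

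We recall webs and diskoids in \S\ref{sec:webs}. In \S\ref{sec:building} we set up the building and describe the hull of a path. In \S\ref{sec:generic} we derive the Monge inequality for generic polygons, and in \S\ref{sec:proof} we prove the theorem.

\section{$A_2$ Webs and Diskoids}\label{sec:webs}

A \emph{web} is a directed graph drawn in a disk, up to isotopy, with $n$ numbered univalent vertices on the boundary and with every other vertex a trivalent source or sink. It has \emph{type} $\vec\lambda$ if its $i$th boundary edge points into the disk when $\lambda^i=\omega_1$ and out of the disk when $\lambda^i=\omega_2$. It is \emph{non-elliptic} if all of its internal faces have six or more sides.

\begin{Thm}[\cite{Kup}]\label{thm:kup}
The non-elliptic webs of type $\vec\lambda$ give a basis of $\Inv(\vec\lambda)$.
\end{Thm}

A \emph{diskoid} is a finite contractible simplicial complex $D$ in the plane, with its edges oriented so that each triangle is a directed cycle. Walking clockwise around $D$ gives its \emph{boundary walk} $b_1,\ldots,b_n,b_{n+1}=b_1$. Vertices may repeat in this walk, and an edge that lies in $k$ triangles is traversed $2-k$ times. Vertices that are not on the walk are \emph{interior}. The diskoid has \emph{type} $\vec\lambda$ if the step from $b_i$ to $b_{i+1}$ follows the orientation exactly when $\lambda^i=\omega_1$. It is \emph{CAT(0)} if all interior vertices have degree six or more. Planar duality identifies CAT(0) diskoids with non-elliptic webs of the same type \cite{FKK}.

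In any complex with oriented edges, a \emph{path} is a sequence of steps along edges, taken in either direction. A step has \emph{length} $1$ if it follows the orientation and length $2$ if it opposes it. We write $x\to y$ for a step of length $1$. The length of a path is the sum of the lengths of its steps, and ``shortest'' always refers to this length. In a diskoid $D$, let $\delta_D(x,y)$ be the length of a shortest path from $x$ to $y$.

\section{The Affine Building}\label{sec:building}

\subsection{Lattices and Distances}
Let $\cO=\mathbb C[[t]]$. A \emph{lattice} is the $\cO$-span of a basis of $\mathbb C((t))^3$. The vertices of $\Delta$ are the classes $[L]=\{t^kL:k\in\mathbb Z\}$. Two vertices are adjacent if they contain lattices with $L\subsetneq M\subsetneq t^{-1}L$, and any three pairwise adjacent vertices span a triangle. We orient the edges so that the step from $[L]$ to $[M]$ has length $\dim_{\mathbb C}M/L$. Every triangle is then a directed cycle.

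The complex $\Delta$ is two-dimensional and contractible. The link of $[L]$ is the incidence graph of the lines and planes in $L/tL$, which has no cycle with fewer than six edges. See \cite{AB} for these facts.

For any two lattices there are a basis and integers $\mu_1\geq\mu_2\geq\mu_3$ with
\begin{equation}\label{eq:basis}
L=\langle v_1,v_2,v_3\rangle_{\cO},\qquad M=\langle t^{-\mu_1}v_1,t^{-\mu_2}v_2,t^{-\mu_3}v_3\rangle_{\cO}.
\end{equation}
The \emph{weight-valued distance} $d([L],[M])$ is the dominant weight $\mu\in\mathbb Z^3/\mathbb Z(1,1,1)$. Steps of length $1$ and $2$ have weights $\omega_1=(1,0,0)$ and $\omega_2=(1,1,0)$.

Let $\delta(x,y)$ be the length of a shortest path from $x$ to $y$ in $\Delta$. A path from $[L]$ to $y$ lifts to an increasing chain of lattices from $L$ to some $M\in y$, and its length is $\dim M/L$. Conversely, if $M\supseteq L$, a composition series of $M/L$ gives such a path. So all paths from $x$ to $y$ have the same length modulo $3$, and the shortest ones lift to chains that end at the smallest $M\in y$ containing $L$. Thus
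\begin{equation}\label{eq:delta}
\delta(x,y)=\mu_1+\mu_2-2\mu_3\qquad\text{where }\mu=d(x,y).
\end{equation}
If $d(x,y)=a\omega_1+b\omega_2$, then $\delta(x,y)=a+2b$ and $\delta(y,x)=2a+b$. In particular $\delta$ determines $d$.

Suppose that there is a step of length $\ell$ from $u$ to $v$. The reverse step has length $3-\ell$, so the triangle inequality and the congruence modulo $3$ give, for every vertex $w$,
\begin{equation}\label{eq:two}
\delta(u,w)-\delta(v,w)\in\{\ell,\ell-3\},\qquad \delta(w,v)-\delta(w,u)\in\{\ell,\ell-3\}.
\end{equation}

\subsection{Convex Sets and Straight Paths}

\begin{Def}
Let $X$ be a set of vertices of $\Delta$. Then $\minconv(X)$ is the set of classes $[M_1\cap\cdots\cap M_r]$, and $\maxconv(X)$ is the set of classes $[M_1+\cdots+M_r]$, where $r\geq1$ and each $[M_i]$ lies in $X$. We put $\conv(X)=\minconv(X)\cap\maxconv(X)$.
\end{Def}

Call a path \emph{straight} if it lifts to a chain from $L$ to $M$ such that $M/L$ is a cyclic $\cO$-module. A subpath of a straight path is straight.

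\begin{Lem}\label{lem:straight}
A straight path from $x$ to $y$ is the only shortest path from $x$ to $y$. Its steps have length $1$, and its vertices lie in $\conv(\{x,y\})$.
\end{Lem}
\begin{proof}
Let $M/L\cong\cO/t^k\cO$. The lattices between $L$ and $M$ are
\[
M_j=L+t^{k-j}M=M\cap t^{-j}L\qquad(0\leq j\leq k),
\]
and their classes lie in both hulls. The quotient belonging to a step is killed by $t$, so the only path that lifts to a chain from $L$ to $M$ is $[M_0]\to\cdots\to[M_k]$. Since $M/tM$ is not cyclic, $L\not\subseteq tM$. Hence every shortest path from $x$ to $y$ lifts to a chain from $L$ to $M$.
\end{proof}

\subsection{The Hull of a Path}

\begin{Prop}\label{prop:hull}
Let $X$ be the vertex set of a path in $\Delta$. A vertex lies in $\conv(X)$ if and only if it lies on a straight path with both ends in $X$.
\end{Prop}
\begin{proof}
One direction follows from Lemma~\ref{lem:straight}. For the other, let $[L]\in\conv(X)$. We may assume that $[L]\notin X$. Put $V=L/tL$, and for a lattice $M$ let $\overline M$ be the image of $M\cap L$ in $V$. For $p\in X$, let $F(p)$ be the set of lines and planes among the subspaces $\overline M$ with $M\in p$. In the basis \eqref{eq:basis}, $\overline{t^kM}$ is spanned by the images of the $v_i$ with $\mu_i\geq k$. So $F(p)$ consists of a line, or a plane, or a line and a plane containing it. We claim that
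\begin{equation}\tag{$*$}
\begin{gathered}
\text{no plane contains a member of every $F(p)$, and}\\
\text{no line is contained in a member of every $F(p)$.}
\end{gathered}
\end{equation}
Indeed, write $L=\sum M_i$ with $[M_i]\in X$. The spaces $\overline{M_i}$ span $V$. Since $\overline{tM_i}=0$, the space $\overline{M_i}$ is contained in each member of $F([M_i])$. This proves the first half. Next write $L=\bigcap N_i$ with $[N_i]\in X$. The spaces $\overline{tN_i}$ have zero intersection. Since $\overline{N_i}=V$, the space $\overline{tN_i}$ contains each member of $F([N_i])$. This proves the second half.

Let $S$ be the set of subspaces $W$ such that $F(p)=\{W\}$ for some $p\in X$. If $p$ and $q$ are adjacent, the lattices in $p\cup q$ are totally ordered by inclusion, and hence so is $F(p)\cup F(q)$. Therefore, along the path, a run of two-element sets $F(p)$ is constant and contains the one-element sets next to it. By $(*)$, such a run is not the whole path. It follows that every $F(p)$ meets $S$, and that any two members of $S$ are joined by a sequence in $S$ whose consecutive terms are nested.

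In particular, either $S$ has one element or it contains both a line and a plane. Suppose that every line in $S$ lay in every plane in $S$. Since two planes share only one line, $S$ would have a greatest or a least element, contrary to $(*)$. So there are $p,q\in X$ with $F(p)=\{U\}$ and $F(q)=\{H\}$, where $U$ is a line not contained in the plane $H$.

By \eqref{eq:basis}, $p$ contains a lattice $M=L+\cO t^{-a}v$, where $a\geq1$ and the image of $v\in L$ spans $U$. Likewise $q$ contains a lattice $N\subset L$ with $\overline N=H$. Nakayama's lemma gives $L=N+\cO v$, so $M=N+\cO t^{-a}v$. Thus $M/N$ is cyclic, and $N\subset L\subset M$ places $[L]$ on a straight path from $q$ to $p$.
\end{proof}

\section{Growth Diagrams and Generic Polygons}\label{sec:generic}

\subsection{The Polygon Space}
A point of the Satake fiber $\Poly(\vec\lambda)$ is a polygon $P=(p_1,\ldots,p_n)$ in $\Delta$ with $p_1=[\cO^3]$ and $d(p_i,p_{i+1})=\lambda^i$. Indices of vertices are read modulo $n$. The geometric Satake correspondence \cite{MV} and Haines's equidimensionality theorem \cite{Hai} give the following count.

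\begin{Thm}\label{thm:satake}
The variety $\Poly(\vec\lambda)$ has $\dim\Inv(\vec\lambda)$ irreducible components.
\end{Thm}

A \emph{cylindrical growth diagram} is an array of partitions $\gamma_{i,j}$ with at most three parts, for $1\leq i\leq n+1$ and $i\leq j\leq i+n$. The entries $\gamma_{i,i}$ are empty, the entries $\gamma_{i,i+n}$ all equal one rectangle with three rows, neighboring entries differ by vertical strips, and
\begin{equation}\label{eq:local}
\gamma_{i+1,j+1}=\sort(\gamma_{i+1,j}+\gamma_{i,j+1}-\gamma_{i,j})\qquad(1\leq i\leq n,\ i<j<i+n).
\end{equation}
Here $\sort$ puts the coordinates in weakly decreasing order. The diagram has type $\vec\lambda$ if $\gamma_{i,i+1}=\lambda^i$ for all $i$.

\begin{Thm}[\cite{FK,Akh17}]\label{thm:components}
The distances $d(p_i,p_j)$ are constant on a dense open subset of each component of $\Poly(\vec\lambda)$, and these constant values are represented by a unique cylindrical growth diagram $(\gamma_{i,j})$. This defines a bijection from the components to the diagrams of type $\vec\lambda$.
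\end{Thm}

\begin{Def}
A polygon is \emph{generic} for a component if its distances $d(p_i,p_j)$ are represented by the growth diagram of that component.
\end{Def}

\subsection{The Monge Inequality}
We say that a polygon $P$ is \emph{Monge} if
\begin{equation}\label{eq:monge}
\delta(p_i,p_j)+\delta(p_{i+1},p_{j+1})\geq\delta(p_i,p_{j+1})+\delta(p_{i+1},p_j)\qquad(i<j<i+n).
\end{equation}
Equivalently, for each $i$ the function
\[
g_i(j)=\delta(p_i,p_j)-\delta(p_{i+1},p_j)\qquad(i+1\leq j\leq i+n)
\]
is weakly decreasing.

\begin{Lem}\label{lem:monge}
Generic polygons are Monge.
\end{Lem}
\begin{proof}
The linear function $\phi(\nu)=(\nu_1+\nu_2+\nu_3)-3\nu_3$ satisfies $\phi(\sort\nu)\geq\phi(\nu)$, and $\phi(\gamma_{i,j})=\delta(p_i,p_j)$ by \eqref{eq:delta}. Apply $\phi$ to \eqref{eq:local}.
\end{proof}

\begin{Ex}\label{ex:octagon}
For the generic octagon in \cite[\S4.2]{Akh20}, the first two rows of the growth diagram give the following values.
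\[
\begin{array}{c|rrrrrrrr}
j&2&3&4&5&6&7&8&9\\ \hline
\delta(p_1,p_j)&1&3&4&3&4&3&1&0\\
\delta(p_2,p_j)&0&2&3&2&3&2&3&2\\
g_1(j)&1&1&1&1&1&1&-2&-2
\end{array}
\]
Its diskoid consists of eight triangles around a vertex $c$. The drop in $g_1$ occurs at the side $p_7p_8$. This is where the strip of triangles $p_2p_1c$, $p_1cp_8$, $cp_8p_7$, which starts at the side $p_1p_2$, returns to the boundary.
\end{Ex}

\section{Proof of the Main Theorem}\label{sec:proof}

Since $\Delta$ is simply connected, van Kampen's lemma provides a \emph{filling} of any polygon $P$. This is a finite contractible planar complex $D$ with triangular faces, together with a map $f\colon D\to\Delta$ that takes each cell isomorphically onto a simplex and takes the boundary walk $(b_i)$ to $(p_i)$. A filling with the fewest possible faces is \emph{reduced}: the faces on the two sides of an edge have different images. See \cite[Ch.~V, \S\S1--2]{LS} or \cite[\S2]{MW}.

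Fix a filling with the fewest faces, and pull back the edge orientations to $D$. The disk enclosed by a simple cycle with two edges could be collapsed to an edge, and the disk enclosed by a simple cycle with three edges could be replaced by one face. So, by minimality, $D$ is a simplicial complex in which any three pairwise adjacent vertices span a triangle. Because $f$ is reduced, the link of an interior vertex maps to a closed walk without backtracking in a link of $\Delta$, and so has at least six edges. Hence $D$ is a CAT(0) diskoid of the same type as $P$.

The map $f$ preserves the lengths of paths. Therefore $\delta(fx,fy)\leq\delta_D(x,y)$, and \eqref{eq:two} holds for $\delta_D$ as well. Lemma~\ref{lem:straight} also gives the following.
\begin{equation}\tag{$**$}
\begin{gathered}
\text{A path in $D$ with straight image is a shortest path, and every}\\
\text{shortest path in $D$ with the same start and end has the same image.}
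\end{gathered}
\end{equation}

A \emph{strip} is a sequence $z_0,\ldots,z_m$ of vertices of $D$, with $m\geq1$, such that $z_{k+1}\to z_k$, any three consecutive terms span a triangle, and $z_{k+3}\neq z_k$. Its two \emph{sides} are the paths $z_0\to z_2\to\cdots$ and $z_1\to z_3\to\cdots$. See Figure~\ref{fig:strip}. Because $f$ is reduced, $fz_{k+3}\neq fz_k$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.6]
\foreach \k in {0,2,4,6} {\node (z\k) at (0.5*\k,0.866) {$z_{\k}$};}
\foreach \k in {1,3,5} {\node (z\k) at (0.5*\k,0) {$z_{\k}$};}
\foreach \a/\b in {1/0,2/1,3/2,4/3,5/4,6/5} {\draw[->] (z\a) -- (z\b);}
\foreach \a/\b in {0/2,2/4,4/6,1/3,3/5} {\draw[->,very thick] (z\a) -- (z\b);}
\end{tikzpicture}
\caption{A strip, with its sides in bold.}\label{fig:strip}
\end{figure}

\begin{Lem}\label{lem:strip}
Let $z_0,\ldots,z_m$ be a strip.
\begin{enumerate}
\item[(a)] Both sides have straight images.
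\item[(b)] The differences $\delta(fz_1,fz_k)-\delta(fz_0,fz_k)$ and $\delta_D(z_1,z_k)-\delta_D(z_0,z_k)$ both equal $1$ for even $k$ and $-2$ for odd $k$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Choose $L_k\in fz_k$ so that $L_{k+1}$ has codimension $1$ in $L_k$. Since $z_k\to z_{k+2}$, the lattice $tL_k$ has codimension $1$ in $L_{k+2}$. For $k\geq3$, the lattices $L_k$ and $tL_{k-3}$ are distinct and of codimension $1$ in $L_{k-1}$, so
\[
L_{k-1}=L_k+tL_{k-3}\subseteq L_k+tL_0.
\]
As $L_2\not\subseteq tL_0$, induction gives $L_k\not\subseteq tL_0$ for all $k\geq2$. The image of $z_0\to z_2\to\cdots\to z_{2r}$ lifts to $L_0\subset t^{-1}L_2\subset\cdots\subset t^{-r}L_{2r}$. For $r\geq1$ the module $t^{-r}L_{2r}/L_0$ has dimension $r$ and is not killed by $t^{r-1}$, so it is cyclic. For the other side, shift the indices by one.

(b) By \eqref{eq:two}, the first difference is $1$ or $-2$. If it is $-2$, some shortest path from $fz_0$ to $fz_k$ begins with the step to $fz_1$, which has length $2$. For even $k$ this contradicts (a) and Lemma~\ref{lem:straight}. If it is $1$, some shortest path from $fz_1$ to $fz_k$ begins with the step to $fz_0$. For odd $k$ this is again a contradiction, since the only shortest path is trivial or begins with the step to $fz_3\neq fz_0$. By $(**)$, the same argument applies to $\delta_D$.
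\end{proof}

By (a) neither side repeats a vertex, and by (b) the sides are disjoint. So the vertices of a strip are distinct. If the first or last edge of a strip lies in a triangle not yet used at that end, the third vertex of that triangle extends the strip. Hence every strip extends to one whose first and last edges are on the boundary. An edge $u\to v$ of a triangle $uvw$ is a side of the strip $u,w,v$, and we obtain the following.

\begin{Lem}\label{lem:lines}
Every edge at an interior vertex of $D$ is a step of a path that joins two boundary vertices and has straight image. \qed
\end{Lem}

The next proposition is the only place where we use a hypothesis on $P$.

\begin{Prop}\label{prop:boundary}
If $P$ is Monge, then $\delta(p_i,p_j)=\delta_D(b_i,b_j)$ for all $i$ and $j$.
\end{Prop}
\begin{proof}
Put $g_i^D(j)=\delta_D(b_i,b_j)-\delta_D(b_{i+1},b_j)$. For $i<j<i+n$, planarity forces a shortest path from $b_i$ to $b_j$ to meet a shortest path from $b_{i+1}$ to $b_{j+1}$. Exchanging their tails proves \eqref{eq:monge} for $\delta_D$. So $g_i$ and $g_i^D$ are both weakly decreasing on $i+1\leq j\leq i+n$. By \eqref{eq:two}, both take values in $\{\ell,\ell-3\}$, where $\ell$ is the length of the step from $b_i$ to $b_{i+1}$.

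Take the longest strip $z_0,\ldots,z_m$ with $\{z_0,z_1\}=\{b_i,b_{i+1}\}$. Then $\{z_{m-1},z_m\}=\{b_j,b_{j+1}\}$ for some $j$ with $i<j<i+n$. Indeed, if $m\geq2$ the last edge is a boundary edge different from the first, and if $m=1$ the edge lies in no triangle and the boundary walk traverses it twice. Lemma~\ref{lem:strip}(b), for $k=m-1$ and $k=m$, gives
\[
g_i(j)\neq g_i(j+1)\qquad\text{and}\qquad g_i^D(j)\neq g_i^D(j+1).
\]
Both functions therefore equal $\ell$ up to $j$ and $\ell-3$ afterwards. So $g_i=g_i^D$ for every $i$. Finally, for any $i<j<i+n$,
\[
\delta(p_i,p_j)=\sum_{r=i}^{j-1}g_r(j)=\sum_{r=i}^{j-1}g_r^D(j)=\delta_D(b_i,b_j).\qedhere
\]
\end{proof}

To pass from the boundary to the interior, we show that shortest paths can be prolonged.

\begin{Lem}\label{lem:extend}
Let $x$ and $y$ be vertices of $D$. If $y$ is interior, there is an edge $y\to y'$ with $\delta_D(x,y')=\delta_D(x,y)+1$. If $x$ is interior, there is an edge $x'\to x$ with $\delta_D(x',y)=\delta_D(x,y)+1$.
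\end{Lem}
\begin{proof}
We prove the first statement; the second follows by the same argument with all arrows and paths reversed. Incoming and outgoing edges alternate around $y$. Choose two incoming edges. By Lemma~\ref{lem:lines}, they are the last steps of paths $\rho_1,\rho_2$ that start on the boundary and have straight images. These paths, joined outside $D$ if they meet only at $y$, contain a simple closed curve through the two chosen edges. An outgoing edge leaves $y$ on each side of this curve. So we can choose $y\to y'$ such that every path from $x$ to $y'$ meets $\rho_1\cup\rho_2$.

If the statement fails for $y'$, then $\delta_D(x,y')=\delta_D(x,y)-2$ by \eqref{eq:two}. A shortest path from $x$ to $y'$, followed by the step back to $y$, is then a shortest path. It passes through a vertex $c$ of $\rho_1$ or $\rho_2$ before its last step. So some shortest path from $c$ to $y$ ends with a step of length $2$. This contradicts $(**)$, because the steps of a straight path have length $1$.
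\end{proof}

\begin{Thm}\label{thm:filling}
If $P$ is Monge, then $\delta(fx,fy)=\delta_D(x,y)$ for all vertices $x,y$ of $D$, and $f$ is an isomorphism from $D$ onto $\conv(P)$. In particular, $\conv(P)$ is a CAT(0) diskoid with boundary $P$.
\end{Thm}
\begin{proof}
Suppose that $\delta(fx,fy)<\delta_D(x,y)$, and choose such a pair with $\delta_D(x,y)$ as large as possible. By Proposition~\ref{prop:boundary}, one of $x,y$ is interior. Lemma~\ref{lem:extend} moves that vertex by one edge so that $\delta_D(x,y)$ increases by $1$, while $\delta(fx,fy)$ increases by at most $1$. This contradicts the choice of the pair, so $f$ preserves distances.

It follows that $f$ is injective on vertices, and that $fx\to fy$ implies $x\to y$. Since pairwise adjacent triples span triangles in $D$, the map $f$ is an isomorphism onto an induced subcomplex of $\Delta$. It remains to identify its vertices.

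By Lemma~\ref{lem:lines}, each vertex of $f(D)$ is in $P$ or on a straight path between two vertices of $P$, and so lies in $\conv(P)$. Conversely, by Proposition~\ref{prop:hull}, a vertex of $\conv(P)$ lies on a straight path from some $p_i$ to some $p_j$. A shortest path from $b_i$ to $b_j$ in $D$ maps to a shortest path in $\Delta$, which must be this straight path. So the vertex lies in $f(D)$.
\end{proof}

\begin{Thm}\label{thm:main}
For every generic $P\in\Poly(\vec\lambda)$, the complex $\conv(P)$ is a CAT(0) triangulated diskoid with boundary $P$. If $P_1,\ldots,P_N$ are generic polygons, one for each component of $\Poly(\vec\lambda)$, then the duals of $\conv(P_1),\ldots,\conv(P_N)$ form the non-elliptic web basis of $\Inv(\vec\lambda)$.
\end{Thm}
\begin{proof}
The first statement is Lemma~\ref{lem:monge} together with Theorem~\ref{thm:filling}. So the dual of each $\conv(P_k)$ is a non-elliptic web of type $\vec\lambda$. This web determines its diskoid, hence the numbers $\delta(p_i,p_j)$ by Proposition~\ref{prop:boundary}, hence the weights $d(p_i,p_j)$, and hence the component by Theorem~\ref{thm:components}. The $N$ webs are therefore distinct. By Theorems~\ref{thm:kup} and~\ref{thm:satake}, there are exactly $N$ non-elliptic webs of type $\vec\lambda$.
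\end{proof}

\begin{Rem}
The web depends only on the component, since it is the one web not produced by the other $N-1$ polygons. The proof also gives the converse of Lemma~\ref{lem:monge}. A Monge polygon in $\Poly(\vec\lambda)$ has the same diskoid as some $P_k$, so it has the same distances and is generic.
\end{Rem}

\end{document}
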